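\documentclass{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}

\title{Monochromatic triangles in high-dimensional max-norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a non-degenerate triangle with sides $a\le b\le c$. When $b\le 2a$ or $b/a$ is an integer, we find the exact exponential growth rate of the number of colors required to color $\R^n$ without a monochromatic max-norm copy of $T$. For every $T$, we prove an explicit lower bound on this rate, which is attained by all isosceles triangles.
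\end{abstract}

\section{Introduction}

How many colors does it take to paint the Euclidean plane so that the two ends of every unit segment differ? Nelson posed this question in 1950. Seven colors suffice, de Grey~\cite{deGrey} showed that five are necessary, and a recent preprint~\cite{OpenAI} raises the lower bound to six. Replacing the segment by a larger configuration leads to \textit{Euclidean Ramsey theory}, initiated by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}. For a non-degenerate triangle, the required number of colors grows exponentially with the dimension~\cite{FR}; see~\cite{AKKR} for recent estimates of the base.

We study the same problem for the \textit{max-norm} $\|x\|=\max_i|x_i|$. For $0<a\le b\le c\le a+b$, let $T=T(a,b,c)$ be the three-point metric space with these distances. It is \textit{non-degenerate} if $c<a+b$. A \textit{copy} of $T$ is a subset of $\R^n$ isometric to $T$ in the max-norm, and $\chi(\R^n_\infty,T)$ is the least number of colors in a coloring of $\R^n$ without a monochromatic copy.

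The planar problem is now settled. Natalchenko and Sagdeev~\cite{NS} found $\chi(\R^2_\infty,T)$ for all non-degenerate triangles, and Sagdeev~\cite{S} recently proved their conjecture on the remaining degenerate ones. In high dimensions, Kupavskii and Sagdeev~\cite{KS} established exponential growth for every finite configuration with at least two points. Frankl, Kupavskii, and Sagdeev~\cite{FKS} determined the base of the exponent for degenerate triangles, and their results also give the base $2$ when $b=c$. The extension of the planar theorem to high dimensions is posed as a problem in~\cite[Section~5]{NS}. Even for $T=T(a,a,c)$ with $a<c<2a$, the bounds recorded there are
\[
\big(3/2+o(1)\big)^n\le\chi(\R^n_\infty,T)\le\big(1+a/c+o(1)\big)^n,
\]
and the existence of the base was left open.

We express the base through a problem on the line. Call a triple $(u,v,w)$ of not necessarily distinct points a \textit{weak copy} of $T$ if
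\[
\|u-v\|\le a,\qquad \|v-w\|\le b,\qquad \|u-w\|=c.
\]
A subset of $\R$ is \textit{sparse} if it contains no weak copy. Let $d(T)$ be the supremum of the upper densities of measurable sparse sets.

\begin{Theorem}\label{th1}
Let $T=T(a,b,c)$ be non-degenerate, and suppose that $b\le 2a$ or that $b/a$ is an integer. Then
\[
\chi(\R^n_\infty,T)=\big(1/d(T)+o(1)\big)^n .
\]
Moreover, $1/d(T)=1+b/c$ if
\begin{itemize}[noitemsep,topsep=0pt]
\item[$(\heartsuit)$] $c\le 2a$, or
\item[$(\diamondsuit)$] $b\le 2a$ and $c\le 3b/2$.
\end{itemize}
\end{Theorem}

Condition $(\heartsuit)$ holds whenever $a=b$, so the upper bound for isosceles triangles quoted above is tight. Unlike the planar answer, the base $1+b/c$ does not depend on any arithmetic property of the sides. Our second result has no restriction on their ratios.

\begin{Theorem}\label{th2}
Let $T=T(a,b,c)$ be non-degenerate, and put $m=\big\lceil\frac{a+c}{2a+c-b}\big\rceil$. Then
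\[
\Big(1+\frac{a}{a+c-b}+o(1)\Big)^n\le\chi(\R^n_\infty,T)\le\Big(\frac{a+c}{a+c-ma}+o(1)\Big)^n .
\]
\end{Theorem}

The lower base always exceeds $3/2$ and is exact for both kinds of isosceles triangles. The two bases coincide when $\frac{a+c}{2a+c-b}$ is an integer, and they differ by $O(a/c)$ as $a/c\to0$. We were not able to remove the hypothesis from Theorem~\ref{th1}, though we expect it to be unnecessary.

\begin{Conjecture}\label{conj}
For every non-degenerate triangle $T$, we have $\chi(\R^n_\infty,T)=\big(1/d(T)+o(1)\big)^n$.
\end{Conjecture}

Like the proofs in~\cite{FKS,KS}, ours eliminate the coordinates one at a time. The difficulty is that different sides of a non-degenerate triangle are realized by different coordinates, and these must be combined without exponential loss. The new ingredient is to reserve a block of coordinates on which the ends of the shortest side must agree. This produces a recurrence with an arbitrarily long delay, see Lemmas~\ref{key} and~\ref{delay}.

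Below, all distances are max-norm distances, $o(1)$ refers to $n\to\infty$, and $\mes$ is the Lebesgue measure.

\section{Preliminaries}

Fix a non-degenerate $T=T(a,b,c)$ and write $d=d(T)$ and $p=c-b$, so that $0\le p<a$. We first study sparse sets, which supply the colorings, and then collect the tools shared by both lower bounds.

\subsection{Sparse subsets of the line}

By definition, $P\subset\R$ is sparse if and only if
\begin{equation}\label{sparse}
P\text{ misses both } x+[p,a]\text{ and } x+[c-a,b]\text{ whenever } x,x+c\in P.
\end{equation}

\begin{Lemma}\label{cluster}
Let $0\le s<t$. If a bounded measurable set $D\subset\R$ is disjoint from $D+[s,t]$, then $\mes D\le\frac st\mes(D+[s,t])$.
\end{Lemma}

\begin{proof}
Let $I$ be one of the finitely many connected components of $D+[0,t-s]$, and let $\delta$ be the diameter of $D\cap I$. Then $\mes I=\delta+t-s$. Suppose that $x,x'\in D\cap I$ and $x'-x>s$. By assumption $x'-x>t$, so $x+t\in I$. This means that $D$ meets $x+[s,t]$, which is impossible. Hence $\delta\le s$, and $\mes(D\cap I)\le\delta\le\frac st\mes I$. Now sum over $I$.
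\end{proof}

\begin{Lemma}\label{values}
With $m$ as in Theorem~\ref{th2}, we have
\[
\max\Big\{\frac{c}{b+c},\ 1-\frac{ma}{a+c}\Big\}\le d\le\frac{a+p}{2a+p}.
\]
If $(\heartsuit)$ or $(\diamondsuit)$ holds, then $d=c/(b+c)$.
\end{Lemma}

\begin{proof}
The set $[0,c)+(b+c)\Z$ is sparse: points of different intervals are more than $b$ apart, and points of one interval are less than $c$ apart. Next, put $\ell=(a+c)/m$, so that $a<\ell\le 2a+p$, and let $P=[0,\ell-a)+\ell\Z$. We have $c\equiv-a$ modulo $\ell$, so $x,x+c\in P$ forces $x\in[a,\ell-a)$ modulo $\ell$. Both intervals in~\eqref{sparse} then lie in $[-a,0)$ modulo $\ell$. Thus $P$ is sparse, and its density is $1-a/\ell$.

For the upper bounds, let $P$ be a measurable sparse set of upper density $\delta$, and put $D=P\cap(P-c)$. Suppose that $D+[p,t]$ misses $P$ for some $t>p$. Inside a long interval $I$, the set $D$ has measure at least $2\mes(P\cap I)-\mes I-c$. Applying Lemma~\ref{cluster} to $D\cap I$ and passing to the limit, we get $2\delta-1\le\frac pt(1-\delta)$, that is, $\delta\le\frac{t+p}{2t+p}$. We may always take $t=a$. Under $(\heartsuit)$ the two intervals in~\eqref{sparse} intersect, so we may take $t=b$ and obtain $\delta\le c/(b+c)$.

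Now assume $(\diamondsuit)$ and scale so that $b=2$. Then $p\le1\le a$ and $c=2+p$. The complement $H$ of $P$ contains $D+[p,1]$ and $D+[1+p,2]$. In particular,
\begin{equation}\label{diff}
\text{no difference of two points of $D$ lies in } [p,1]\cup[1+p,2].
\end{equation}
It suffices to show that $H$ has measure at least $2$ in every interval of length $2+c$, say in $[0,2+c]$. The sets $Y_0=D\cap[0,1)$ and $Y_1=(D-1)\cap[0,1)$ are disjoint by~\eqref{diff}. Their union $Y$ satisfies $Y+[1+p,2]\subset H$. For each $x\in[0,2)\setminus D$, one of $x,x+c$ lies in $H$, so $H$ has measure at least $2-\mes Y$ in $[0,2)\cup[c,c+2)$. It remains to check that $\mes(H\cap[2,c])\ge\mes Y$, and we may assume that $Y$ is non-empty.

If $Y$ has diameter at most $p$, then its translate by $\max\{1+p,\,2-\inf Y\}$ lies in $H\cap[2,c]$. Otherwise, take $y,y'\in Y$ with $p<y'-y<1$, and put $q=1-p$. By~\eqref{diff}, we have $y\in Y_1$ and $y'\in Y_0$, and $Y_0$ misses $Y_1+[0,q]$. Therefore $z=\inf\big(Y_0\cap(y,1)\big)$ is at least $y+q$, and the interval $(z-q,z)$ meets neither $Y_0$ nor $Y_1$. Translate the part of $Y$ to the left of this interval by $2$, and the part to the right by $1+p$. The images lie in $H\cap[2,z+1+p]$ and $H\cap[z+1+p,c]$, respectively, which gives the required measure.
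\end{proof}

\begin{Lemma}\label{discrete}
For every $\eps>0$, there are a real $\tau>0$ and a positive integer $L$ with the following two properties:
\begin{enumerate}[noitemsep]
\item every sparse subset of $\{\tau,2\tau,\dots,L\tau\}$ has at most $(d+\eps)L$ elements;
\item some periodic union of intervals $[i\tau,(i+1)\tau)$, $i\in\Z$, is sparse and has density at least $d-\eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\sigma=a+b-c>0$. Choose integers $M$ and then $L$ so large that $\tau=c/M$ satisfies $2\tau/\sigma+(M+2)/L\le\eps$. Let $Q$ be a largest sparse subset of $\{\tau,\dots,L\tau\}$. Averaging over the translates of this progression shows that $d\le|Q|/L$.

Delete from $Q$ every $x$ such that $(x-\sigma,x)$ or $(x,x+\sigma)$ misses $Q$. There are at most $2L\tau/\sigma+2$ such points. Call the remaining set $Q'$, and put
\[
P=Q'+[0,\tau)+(L+M)\tau\Z .
\]
The density of $P$ is at least $|Q|/L-\eps$, so both properties follow once we show that $P$ is sparse.

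A weak copy $(u,v,w)$ in $P$ has diameter $c$, so we may assume that it lies in $Q'+[0,\tau)$. Round its points down to $u',v',w'\in Q'$. Since $c$ is a multiple of $\tau$, we have $u-u'=w-w'$. The points within distance $a$ of $u'$ and within distance $b$ of $w'$ form a closed interval $I$ of length $\sigma$, which misses $Q$. It contains $v-(u-u')$, so it is less than $\tau$ away from $v'$. Hence $Q$ has no point strictly between $v'$ and $I$, and $v'$ should have been deleted.
\end{proof}

The colorings come from the Erd\H{o}s--Rogers covering argument, used in the same way in~\cite{FKS}.

\begin{Corollary}\label{upper}
For every non-degenerate $T$, we have $\chi(\R^n_\infty,T)\le\big(1/d+o(1)\big)^n$.
\end{Corollary}

\begin{proof}
Let $0<\eps<d$, and let $P$ be the set from Lemma~\ref{discrete}, with period $K\tau$. Projecting a copy of $T$ onto a coordinate that realizes its longest side gives a weak copy, so $P^n$ contains no copy of $T$. Take $\lceil(1+n\ln K)(d-\eps)^{-n}\rceil$ translates of $P^n$ by independent uniform vectors from $\{\tau,\dots,K\tau\}^n$. The expected number of uncovered cells among the $K^n$ cells of a period is at most $1/e$. So some such translates cover $\R^n$, and we use one color for each. Finally, let $\eps\to0$.
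\end{proof}

\subsection{Near-copies in a grid}\label{grid}

The lower bounds will come from grids $X^n$. Note that for every finite $S\subset\R$ and every $\eps>0$, there is a finite non-empty $X\subset\R$ with
\begin{equation}\label{folner}
|X+S|\le(1+\eps)|X|.
\end{equation}
Indeed, $S$ generates a free abelian group of finite rank, and a large box in this group will do. In this subsection, $X$ is a finite set of $N\ge1$ reals and $\mu$ is a number such that
\begin{equation}\label{mu}
|X+\{0,-a,-b,p\}|\le2\mu.
\end{equation}

The last coordinate of a point is its \textit{height}, and the other coordinates form its \textit{projection}. For a set $B$, we write $B_t$ for the set of projections of its points of height $t$. A weak copy $(u,v,w)$ is a \textit{near-copy} if $\|v-w\|=b$. Let $f(n)$ be the maximum size of a subset of $X^n$ without near-copies. The shortest side can be recovered by an induction in the style of the Sauer--Shelah lemma.

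\begin{Lemma}\label{short}
If $f(n)\le(\mu+o(1))^n$, then $\chi(\R^n_\infty,T)\ge\big(N/\mu+o(1)\big)^n$.
\end{Lemma}

\begin{proof}
Let $A\subset X^n$ be a largest set without copies of $T$, and let $\alpha(n)=|A|$. A copy in $A_t\cup A_{t+a}$ would lift to a copy in $A$, because $a$ is the smallest side. A near-copy $(u,v,w)$ in $A_t\cap A_{t+a}$ would give the copy $(u,t),(v,t+a),(w,t+a)$. So $|A_t|+|A_{t+a}|\le\alpha(n-1)+f(n-1)$. Summing over $t\in X\cup(X-a)$, we get $\alpha(n)\le\mu\big(\alpha(n-1)+f(n-1)\big)$. Hence $\alpha(n)\le(\mu+o(1))^n$, while $\chi(\R^n_\infty,T)\ge N^n/\alpha(n)$.
\end{proof}

Now we reserve the first $j$ coordinates. For a point $(\omega,y)\in X^j\times X^r$, call $\omega$ its \textit{label}. A subset of $X^j\times X^r$ is \textit{good} if it has no near-copy $(u,v,w)$ in which $u$ and $v$ have the same label. Let $g_j(r)$ be the maximum size of a good set. Clearly, $f(j+r)\le g_j(r)$, with equality for $j=0$.

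\begin{Lemma}\label{key}
Let $B\subset X^j\times X^{r+1}$ be good, and let $(t_1,t_2,t_3)$ be a weak copy in $X$. Denote by $F(t_1,t_2,t_3)$ the set of all $(\omega,y)\in B_{t_1}\cap B_{t_2}$ for which there is a point $(\omega,y^*)\in B_{t_3}$ with $\|y-y^*\|\le b-a$. Then
\[
|F(t_1,t_2,t_3)|\le\mu^jf(r).
\]
\end{Lemma}

\begin{proof}
Write $F=F(t_1,t_2,t_3)$. We claim that if $(\omega,y),(\omega',y')\in F$ and $\|\omega-\omega'\|=b$, then $\|y-y'\|>a$. Otherwise $\|y'-y^*\|\le b$, and the points
\[
(\omega',y',t_1),\qquad(\omega',y',t_2),\qquad(\omega,y^*,t_3)
\]
form a near-copy in $B$ whose first two points share a label.

Consider the points of $F$ whose labels lie in a given cube $z+\{0,b\}^j$. Distinct labels in this cube are exactly $b$ apart. By the claim, the map $(\omega,y)\mapsto y$ is injective on these points. If its image contained a near-copy, then the preimages of the first two vertices would share a label, again by the claim. Restoring the labels and adding the height $t_1$ would preserve all three distances, contrary to $B$ being good. So each cube accounts for at most $f(r)$ points of $F$. As $z$ ranges over $(X\cup(X-b))^j$, each label is covered $2^j$ times. Therefore $2^j|F|\le(2\mu)^jf(r)$.
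\end{proof}

\begin{Lemma}\label{delay}
Suppose that there is a constant $C$ such that for all $j,r\ge0$,
\begin{equation}\label{rec}
g_j(r+1)\le\mu g_j(r)+C\mu^jf(r).
\end{equation}
Then $f(n)\le(\mu+o(1))^n$.
\end{Lemma}

\begin{proof}
Put $\varphi(n)=f(n)/\mu^n$. Divide~\eqref{rec} by $\mu^{j+r+1}$ and sum over $r<n-j$. Since $g_j(0)\le N^j$, we obtain
\[
\varphi(n)\le\frac{g_j(n-j)}{\mu^n}\le\Big(\frac N\mu\Big)^j+\frac C\mu\sum_{r<n-j}\varphi(r)\qquad\text{for } n\ge j .
\]
Given $\lambda>1$, fix $j$ so large that $\frac C\mu\cdot\frac{\lambda^{-j}}{\lambda-1}\le\frac12$. Take $K\ge2(N/\mu)^j$ such that $\varphi(n)\le K$ for $n<j$. The displayed inequality now gives $\varphi(n)\le K\lambda^n$ for all $n$ by induction.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

Corollary~\ref{upper} gives the upper bound, and Lemma~\ref{values} gives the explicit value of $d$. For the lower bound, we keep the notation of Section~\ref{grid} and assume in addition that
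\begin{equation}\label{mu2}
\text{every sparse subset of $X$ has at most $\mu$ elements.}
\end{equation}
We start with a longest-path argument of Gallai--Roy type.

\begin{Lemma}\label{path}
Every good set $B\subset X^j\times X^{r+1}$ with $|B|>\mu g_j(r)$ contains a sequence of more than $\mu$ points with strictly increasing heights such that
\begin{enumerate}[noitemsep]
\item if consecutive heights differ by at most $a$, then the two projections coincide;
\item if they differ by at most $b$, then the two projections share a label and are at most $a$ apart.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider two points of $B$ whose heights differ by $\Delta>0$ and whose projections are at distance $\rho$. Draw an arc from the lower point to the higher one in each of the following four cases:
\[
\rho=0;\qquad \rho\le a<\Delta\text{ and the labels agree};\qquad \rho\le b<\Delta;\qquad \rho\le c<\Delta .
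\]
Every directed path has the two stated properties. On the other hand, a set spanning no arc projects injectively, and its projection is good. Indeed, consider a near-copy in the projection whose first two points share a label. Along its three sides, the heights of the preimages differ by at most $a$, $b$, and $c$, respectively, so these preimages form a forbidden near-copy in $B$.

Partition $B$ according to the number of vertices in a longest path ending at a given point. No part spans an arc, so each has at most $g_j(r)$ points. Hence there are more than $\mu$ parts.
\end{proof}

\begin{Proposition}\label{integer}
If $b/a$ is an integer, then $f(n)\le(\mu+o(1))^n$.
\end{Proposition}

\begin{proof}
Let $B\subset X^j\times X^{r+1}$ be good. For each weak copy $(t_1,t_2,t_3)$ in $X$, delete the set $F(t_1,t_2,t_3)\times\{t_1\}$, defined with respect to the original $B$. By Lemma~\ref{key}, at most $N^3\mu^jf(r)$ points are deleted.

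Suppose that more than $\mu g_j(r)$ points remain, and apply Lemma~\ref{path} to them. By~\eqref{mu2}, the heights of the resulting sequence contain a weak copy $(t_1,t_2,t_3)$. The points at heights $t_1$ and $t_2$ have the same projection. Between the heights $t_2$ and $t_3$ the label is constant, and at most $b/a-1$ steps increase the height by more than $a$. Only these steps move the projection, each by at most $a$. Thus the projections at heights $t_2$ and $t_3$ are at most $b-a$ apart, and the point at height $t_1$ should have been deleted. This proves~\eqref{rec} with $C=N^3$, and Lemma~\ref{delay} applies.
\end{proof}

\begin{Proposition}\label{flat}
If $b-a\le p$, then $f(n)\le(\mu+o(1))^n$.
\end{Proposition}

\begin{proof}
First, a subset of $X^r$ without weak copies has at most $\mu^r$ points. This is the argument of~\cite[Proposition~17]{FKS}: order the subset by $x\preceq y$ if $\|y-x\|=y_r-x_r$. A chain is isometric to its set of heights, so it has at most $\mu$ points. An antichain is isometric to its projection, so it has at most $\mu^{r-1}$ points by induction. Dilworth's theorem gives the bound.

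Now take $j=0$, and let $B\subset X^{r+1}$ have no near-copies. A weak copy $(u,v,w)$ in $B_t\cap B_{t+b}$ would give the near-copy $(u,t),(v,t),(w,t+b)$. So deleting $(B_t\cap B_{t+b})\times\{t\}$ for all $t\in X$ removes at most $N\mu^r$ points. Suppose that more than $\mu f(r)$ points remain. Apply Lemma~\ref{path} to them, and let $P$ be the set of heights in the resulting sequence.

Let $t,t+b\in P$. The corresponding projections differ, so there are consecutive heights $s,s'\in[t,t+b]$ with $s'-s>a$. There is only one such step, since $b\le a+p<2a$. We have
\[
s<t+b-a\le t+p<t+a<s',
\]
so $t+p\notin P$. Also $t+c\notin P$. Otherwise the points at heights $t+c$ and $t+b$ would have the same projection, within distance $a$ of the projection at height $t$, and the three would form a near-copy. Thus the translate of $P\cap(P-b)$ by $p$ is disjoint from $P\cup(P-b)$, and
\[
2|P|=|P\cap(P-b)|+|P\cup(P-b)|\le|X+\{0,-b,p\}|\le2\mu .
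\]
This contradicts $|P|>\mu$. Hence $f(r+1)\le\mu f(r)+N\mu^r$, and the statement follows.
\end{proof}

We now finish the proof. If $b/a$ is an integer, put $T'=T$. If $b\le2a$ and $c\ge3b/2$, then $b-a\le b/2\le p$, and we again put $T'=T$. In the remaining case, $b\le2a$ and $c<3b/2$, put $T'=T(b/2,b,c)$. This triangle is non-degenerate, and both $T$ and $T'$ satisfy $(\diamondsuit)$. So in all cases $d(T')=d$, every near-copy of $T'$ is a near-copy of $T$, and one of the two propositions applies to $T'$.

Fix $\eps>0$, and take $\tau$ and $L$ from Lemma~\ref{discrete} for $T'$. Choose $X$ satisfying~\eqref{folner} for
\[
S=\{0,-a,-b/2,-b,p\}\cup\{-\tau,\dots,-L\tau\},
\]
and put $\mu=(1+\eps)(d+\eps)N$. Since $d\ge1/2$, condition~\eqref{mu} holds for both $T$ and $T'$. The progressions $z+\{\tau,\dots,L\tau\}$ with $z\in X+S$ cover each point of $X$ exactly $L$ times, so~\eqref{mu2} holds for $T'$. Therefore $f(n)\le(\mu+o(1))^n$ for $T'$, and hence for $T$. Lemma~\ref{short} gives
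\[
\chi(\R^n_\infty,T)\ge\Big(\frac1{(1+\eps)(d+\eps)}+o(1)\Big)^n,
\]
and it remains to let $\eps\to0$. \qed

\section{Proof of Theorem~\ref{th2}}

The upper bound follows from Corollary~\ref{upper} and Lemma~\ref{values}. For $b\le2a$, the lower bound follows from Theorem~\ref{th1} and the inequality $1/d\ge\frac{2a+p}{a+p}=1+\frac a{a+c-b}$. So assume that $b>2a$.

Fix $\eps>0$. Choose $\tau>0$ and integers $0<k<l$ such that the progression $I=\{k\tau,(k+1)\tau,\dots,l\tau\}$ lies in $[p,a]$ and $\kappa=k/l\le p/a+\eps$. Take $X$ satisfying~\eqref{folner} for $S=\{0,-a,-b,-c,p\}\cup I$, and put
\[
N'=|X+S|,\qquad\mu=\frac{1+\kappa}{2+\kappa}\,N' .
\]
Then~\eqref{mu} holds, and our goal is to verify~\eqref{rec}.

Let $B\subset X^j\times X^{r+1}$ be good. For $x\in X^j\times X^r$, put $P_x=\{t:(x,t)\in B\}$. Call a point $(x,t)\in B$ \textit{lonely} if $t+I$ misses $P_x$, and let $\Lambda$ be the number of lonely points. We estimate $\Lambda$ from both sides.

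\begin{Proposition}\label{few}
We have $\kappa|B|+\Lambda\le\kappa N'g_j(r)$.
\end{Proposition}

\begin{proof}
Let $D_x\subset P_x$ be the set of heights of the lonely points with projection $x$. Then $D_x+I$ misses $P_x$. If $D$ is the intersection of $D_x$ with a coset of $\tau\Z$, then Lemma~\ref{cluster}, applied to $D+[0,\tau)$ and the interval $[k\tau,l\tau]$, gives $|D|\le\kappa|D+I|$. Summing over the cosets, we see that $W_x=P_x\cup(D_x+I)$ has at least $|P_x|+|D_x|/\kappa$ elements.

For each $s\in X+S$, the set $\{x:s\in W_x\}$ is good, because its points lift to points of $B$ with heights in $[s-a,s]$. Hence $|B|+\Lambda/\kappa\le\sum_x|W_x|\le N'g_j(r)$.
\end{proof}

\begin{Proposition}\label{many}
We have $2|B|-\Lambda\le N'g_j(r)+NN'\mu^jf(r)$.
\end{Proposition}

\begin{proof}
Fix $t\in X\cup(X-c)$, and let $U_t$ consist of all $x\in B_t$ such that $(x,t)$ is not lonely. Remove from $U_t$ each $(\omega,y)$ for which there is a point $(\omega,y^*)\in B_{t+c}$ with $\|y-y^*\|\le a$, and call the rest $U'_t$. Since $a\le b-a$, each removed point belongs to $F(t,t',t+c)$ for some $t'\in X\cap(t+I)$. By Lemma~\ref{key}, at most $N\mu^jf(r)$ points are removed.

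The sets $U'_t$ and $B_{t+c}$ are disjoint, and we claim that their union is good. Lift the points of $U'_t$ to points of $B$ with heights in $t+I$, and lift those of $B_{t+c}$ to the height $t+c$. All these heights lie in the interval $t+[p,c]$ of length $b$. Suppose that $(u,v,w)$ is a near-copy in the union and that $u,v$ share a label. By the definition of $U'_t$, the points $u,v$ belong to the same one of the two sets, so their heights differ by at most $a$. The lifted triple is thus a forbidden near-copy in $B$.

Consequently, $|U_t|+|B_{t+c}|\le g_j(r)+N\mu^jf(r)$. Summing over $t$ completes the proof.
\end{proof}

Adding the two inequalities and dividing by $2+\kappa$, we obtain~\eqref{rec} with $C=NN'$. Lemmas~\ref{delay} and~\ref{short} now give $\chi(\R^n_\infty,T)\ge(N/\mu+o(1))^n$, where
\[
\frac N\mu\ge\frac{2+\kappa}{(1+\eps)(1+\kappa)}\longrightarrow\frac{2a+p}{a+p}\qquad\text{as }\eps\to0 .
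\]
This is the required lower bound. \qed

\section{Concluding remarks}

\noindent\textbf{The remaining triangles.} Proposition~\ref{integer} uses the integrality of $b/a$ only once. Without it, the sequence may make $\lfloor b/a\rfloor$ long steps between the heights $t_2$ and $t_3$, which is one more than Lemma~\ref{key} tolerates. Handling such sequences would prove Conjecture~\ref{conj}. For $T(2,5,6)$, for example, our estimates give only the bases $5/3$ from below and $11/6$ from above.

\vspace{1mm}
\noindent\textbf{The density on the line.} The proof of Lemma~\ref{discrete} computes $d(T)$ to any given precision by a finite search, but we have no closed formula valid for all $T$. For degenerate triangles with integer sides, the corresponding formula was conjectured by Schmidt and Tuller and proved in~\cite{FKS2}.

\vspace{1mm}
\noindent\textbf{Larger configurations.} Every pair of points in a finite metric space gives a notion of a weak copy, in which that pair keeps its distance and no other distance increases. Is the base of the exponent always determined by the largest of the resulting one-dimensional densities?

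\begin{thebibliography}{99}
\bibitem{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii, and A. Raigorodskii, \textit{A polynomial method over formal power series}, arXiv:2610.39460.
\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, and E. G. Straus, \textit{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.
\bibitem{FKS} N. Frankl, A. Kupavskii, and A. Sagdeev, \textit{Max-norm Ramsey theory}, European J. Combin. 118 (2024), 103918.
\bibitem{FKS2} N. Frankl, A. Kupavskii, and A. Sagdeev, \textit{Solution to a conjecture of Schmidt and Tuller on one-dimensional packings and coverings}, Proc. Amer. Math. Soc. 151 (2023), 2353--2362.
\bibitem{FR} P. Frankl and V. R\"odl, \textit{A partition property of simplices in Euclidean space}, J. Amer. Math. Soc. 3 (1990), 1--7.
\bibitem{deGrey} A. de Grey, \textit{The chromatic number of the plane is at least 5}, Geombinatorics 28 (2018), 18--31.
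\bibitem{KS} A. Kupavskii and A. Sagdeev, \textit{All finite sets are Ramsey in the maximum norm}, Forum Math. Sigma 9 (2021), e55.
\bibitem{NS} A. Natalchenko and A. Sagdeev, \textit{Monochromatic triangles in the max-norm plane}, arXiv:2302.09972.
\bibitem{OpenAI} OpenAI, \textit{The Euclidean plane is not five-colorable}, preprint (2026), github.com/openai/math.
\bibitem{S} A. Sagdeev, \textit{Monochromatic degenerate triangles in the max-norm plane}, arXiv:2612.41061.
\end{thebibliography}

\end{document}
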